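\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ML}{M^{(L)}}
\begin{document}

\title{Multi-pion singularities and the range of the quark mass expansion of the nucleon mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the pion mass dependence of the nucleon mass in covariant chiral perturbation theory at an arbitrary number $L$ of loops. We show that the $L$-loop term is holomorphic in the complex pion mass plane cut along the negative axis. On the cut it has no singularity between $0$ and $-2M/L$, where $M$ is the nucleon mass in the chiral limit. For odd $L$ it has a branch point at $-2M/L$, whose strength we obtain in closed form and which can vanish only for integer axial coupling. The chiral expansion of the $L$-loop term therefore has a radius of convergence of at most $2M/L$, about 590~MeV at three loops and 350~MeV at five loops. There is no pion mass at which it converges for all $L$, and the contact improvement terms of cutoff schemes cannot change this. We give a different set of improvement terms, which retains the chiral expansion to any prescribed order and converges for all pion masses at every loop order. With an explicit $\Delta(1232)$ and generic couplings, the bound drops to $(M_\Delta-M)/L$.
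\end{abstract}

\section{Introduction}

Chiral perturbation theory (CHPT) \cite{Weinberg,GL,GSS} represents hadron properties as series in the pion mass $m$ and its logarithm. How far these series reach matters whenever lattice results at different quark masses are to be connected, and the nucleon mass is the standard test case. Bernard, Hemmert and Mei{\ss}ner \cite{BHM} examined it at one loop. They found the expansion well behaved up to $m\approx400$~MeV in dimensional regularization, and up to about 600~MeV in a cutoff scheme supplemented by local improvement terms.

The expansion has since been carried much further. The fifth order \cite{MB1} has been joined by the sixth \cite{SDGS,CHJM}. Covariant two-loop representations of the mass and the sigma term are available \cite{CHJM,Liang,sigma}, and the leading logarithms have been calculated through four and five loops \cite{BV}. Estimates of the range of validity rest on the size of the known terms \cite{MB2} or on the summation of a subset of graphs \cite{DGS}. The radius of convergence, on the other hand, is set by singularities at complex $m$. These are known at one loop, where the radius is $2M$ \cite{BL}, and at two loops, where the differential equations for the master integrals are singular at $m^2/M^2=0,1,2,4$ \cite{sigma}. Ledwig, Pascalutsa and Vanderhaeghen \cite{LPV} assumed analyticity in the cut $m^2$ plane, that is for ${\rm Re}\,m>0$, and tested it at one loop and on a two-loop sunset graph. We are not aware of a result on the singularities of the full nucleon mass beyond two loops.

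In this paper we treat all graphs at all loop orders. The relevant singularity is easy to guess: a state of one nucleon and $L$ pions has its threshold at $(M+Lm)^2$, which returns to the nucleon mass shell at $m=-2M/L$. For a single sunset graph this is elementary. What has to be shown is that the point is reached by analytic continuation, that no other singularity interferes, and that it survives in the sum of all graphs, despite the cancellations imposed by chiral symmetry. We settle the first two points by a geometric inequality for the Landau equations, and the third by an exact calculation of the amplitude $N\bar N\to L\pi$ at threshold. The same analysis provides a domain of analyticity common to all loop orders, and with it a representation that converges for every pion mass.

Section~\ref{sec:reminder} fixes the notation and recalls the one-loop case. Section~\ref{sec:complex} contains the continuation to complex pion mass, and Section~\ref{sec:branch} the calculation of the branch point and the bound on the radius of convergence. Improvement terms are discussed in Section~\ref{sec:improve}, and Section~\ref{sec:sum} gives our conclusions. The $\Delta(1232)$ is included in the appendix.

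\section{Reminder: Loop expansion and chiral expansion}
\label{sec:reminder}

We use the two-flavor Lagrangian \cite{GSS}
\begin{equation}
{\cal L}=\frac{F^2}{4}\langle u_\mu u^\mu+\chi_+\rangle
+\bar\Psi\Bigl(i\gamma^\mu D_\mu-M+\frac g2\,\gamma^\mu\gamma_5u_\mu\Bigr)\Psi+\ldots ,
\label{lag}
\end{equation}
with $U=u^2$, $u_\mu=i(u^\dagger\partial_\mu u-u\partial_\mu u^\dagger)$, $\chi_+=m^2(U+U^\dagger)$ and $D_\mu=\partial_\mu+\frac12(u^\dagger\partial_\mu u+u\partial_\mu u^\dagger)$. Here $F$, $g$ and $M$ are the pion decay constant, axial coupling and nucleon mass in the chiral limit, and $m^2$ is proportional to the quark mass. As usual, closed nucleon loops are absorbed in the couplings. Loops are regularized dimensionally and renormalized by minimal subtraction or by any scheme that differs from it by local counterterms, such as that of Ref.~\cite{EOMS}.

The ellipsis stands for all higher vertices. We count each of them as at least one unit of loop order, with finitely many vertices at each order. This bookkeeping only sorts the terms by their dependence on the couplings. The pole mass then takes the form
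\begin{equation}
M_N=M+\sum_{L\ge1}\ML(m).
\end{equation}
Each $\ML$ is the on-shell self-energy of order $L$, plus a polynomial in the lower-order self-energies and their derivatives on the mass shell. All graphs involved are one-particle irreducible. Those with exactly $L$ loops contain only the vertices displayed in Eq.~(\ref{lag}), and all others have fewer loops.

The chiral expansion of $\ML$ reads
\begin{equation}
\ML(m)=\sum_{l=0}^{L}\ln^l\frac mM\;\sum_{k\ge0}a^{(L)}_{kl}\,m^k .
\label{series}
\end{equation}
We define its radius $R_L$ as the largest $R$ such that the power series converge for $|m|<R$ and Eq.~(\ref{series}) holds for $0<m<R$.

At one loop one has, up to a polynomial in $m^2$ (see e.g.\ Ref.~\cite{LPV}),
\begin{equation}
M^{(1)}=-\frac{3g^2m^3}{(4\pi F)^2}\left[\sqrt{1-\frac{m^2}{4M^2}}\,\arccos\frac{m}{2M}+\frac{m}{2M}\ln\frac mM\right].
\label{oneloop}
\end{equation}
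Its expansion contains the terms $g^2m^3$ and $g^2m^4\ln m$ of the fourth order formula used in Ref.~\cite{BHM}. The function is regular for all $m>0$, including $m=2M$. At $m=-2M$, however, it has the singular part
\begin{equation}
3\sqrt2\,\pi\,\frac{g^2(2M)^3}{(4\pi F)^2}\Bigl(1+\frac{m}{2M}\Bigr)^{1/2},
\label{K1}
\end{equation}
so that $R_1=2M$. This point lies on the second sheet of the quark mass. It is the pattern that we now extend to all $L$. We write $\mu_L=2M/L$, and ``smooth'' will mean infinitely differentiable.

\section{The nucleon mass at complex pion mass}
\label{sec:complex}

\subsection{Continuation to real Euclidean momenta}
\label{sec:cont}

Consider a self-energy graph with Euclidean external momentum $p$, nucleon denominators $q^2+A$ and pion denominators $k^2+B$. Introduce Feynman parameters $x_e$, and let $X_N$ and $X_\pi$ be their sums over the nucleon and pion lines. Apart from polynomial factors, the kinematic variables enter through powers of
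\begin{equation}
{\cal F}=p^2\,W(x)+A\,X_N+B\,X_\pi .
\end{equation}
Here $W$ is the electrical resistance between the two external vertices when line $e$ has resistance $x_e$. On the mass shell $A=-p^2=M^2$ and $B=m^2$, so that
\begin{equation}
{\cal F}=M^2(X_N-W)+m^2X_\pi .
\label{F}
\end{equation}
The nucleon line is one conducting path, hence $W\le X_N$. If $X_\pi=0$, choose a nucleon line with $x_e>0$. By irreducibility it is bypassed by pion lines, which now have no resistance, so $W\le X_N-x_e$. For ${\rm Re}\,m>0$ the function (\ref{F}) therefore stays away from $(-\infty,0]$ on the whole closed parameter simplex. The ultraviolet poles come from the mass-independent part of the integrand and are removed in the standard way \cite{BM}. The renormalized graph and its derivatives with respect to $p^2$ are thus holomorphic for ${\rm Re}\,m>0$.

To go further, take $0<\arg m<\pi/2$ and multiply all dimensionful quantities, including the renormalization scale, by $-i$. By homogeneity the graph changes by a known power of $-i$. The new arguments are
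\begin{equation}
p^2=M^2,\qquad A=-M^2-i0,\qquad B=-m^2 .
\end{equation}
Indeed, for these values $A$ and $B$ lie in the lower half plane, where the parameter representation holds, and ${\cal F}$ equals $e^{-i\pi}$ times the expression (\ref{F}). The external momentum is now a \emph{real} Euclidean vector of length $M$, so we can return to an integral over real Euclidean loop momenta. In that form the pion propagators are regular for all $0<\arg m<\pi$. As $m$ approaches a point $-\mu<0$ from above, the propagators become
\begin{equation}
\frac{1}{q^2-M^2-i0}\quad\text{(nucleons)},\qquad
\frac{1}{k^2-\mu^2+i0}\quad\text{(pions)}.
\label{props}
\end{equation}
The mass shells are spheres in $\mathbb R^4$, and the two kinds of lines have opposite $i0$ prescriptions.

\subsection{Where singularities can occur}
\label{sec:landau}

Split each propagator, by a smooth function of its momentum squared, into a part supported near its sphere and a remainder. The remainders are smooth and behave at large momenta like ordinary Euclidean propagators. Only loops made entirely of remainders reach infinite momentum. We integrate over these loops first, with their ultraviolet subtractions, and obtain smooth functions of the masses and the other momenta. What is left is an integral over a compact region, so there are no singularities from infinity.

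Localize this integral near one point, and denote by $D_e$ the denominators that vanish there. Write their inverses as integrals of $\exp(-i\alpha_eD_e)$, over $\alpha_e\ge0$ for nucleons and over $\alpha_e\le0$ for pions. Suppose that the gradient of $\sum\alpha_eD_e$ with respect to the loop momenta is nonzero for all such $\alpha\ne0$. Repeated integration by parts then shows that the $\alpha$ integrand decreases faster than any power. This remains true after differentiation with respect to $p$ and $m$, and uniformly as the imaginary parts are removed. The contribution is therefore smooth.

Singularities thus require a solution of the Landau equations \cite{Landau,Collins}. In the form due to Coleman and Norton \cite{CN}, these state that the vertices can be given positions $y_v\in\mathbb R^4$ such that, for a line carrying momentum $q_e$ from $v$ to $v'$,
\begin{equation}
y_{v'}-y_v=\alpha_eq_e,\qquad \alpha_eD_e=0,\qquad
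\alpha_e\ge0\ \text{(nucleons)},\quad\alpha_e\le0\ \text{(pions)},
\label{landau}
\end{equation}
with at least one $\alpha_e\neq0$. Nucleons move along their momentum and pions against it.

\subsection{Solution of the Landau equations}
\label{sec:lemma}

\noindent{\bf Lemma.} {\it For the graphs contributing to $\ML$, Eqs.~(\ref{landau}) have no solution if $\mu<\mu_L$, and no solution with $\alpha_e=0$ on all pion lines. If $\mu=\mu_L$, a solution requires a graph with exactly $L$ loops. Contracting its lines with $\alpha_e=0$ gives the sunset graph, in which the nucleon has momentum $-p$ and each of the $L$ pions has momentum $2p/L$.}

\medskip\noindent
{\it Proof.} Contract all lines with $\alpha_e=0$. The reduced graph has at most $L$ loops and is still irreducible. Its nucleon line may pass through a vertex several times. Let $L_N$ be the number of loops formed by nucleon lines alone. At a vertex $v$ of the nucleon line, let $f_v$ be the incoming minus the outgoing nucleon momentum, the external lines included. This momentum is carried off by pions.

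\smallskip\noindent
{\bf (i) Upper bound.} Call the end of a pion line on the nucleon line a leg. Detaching the legs splits the pion lines into connected components. A component with $j$ legs has $j\ge2$ by irreducibility, and it adds at least $j-1\ge j/2$ loops. So there are at most $2(L-L_N)$ legs, and
\begin{equation}
\sum_v|f_v|\le\mu\times(\text{number of legs})\le2(L-L_N)\,\mu .
\label{upper}
\end{equation}

\smallskip\noindent
{\bf (ii) If $L_N\ge1$, then $\sum|f_v|\ge4M$.} We adapt two classical devices: a closed curve of length $\ell$ fits into a ball of radius $\ell/4$ \cite{Nitsche}, and summation by parts bounds its total bending from below \cite{Chakerian}.

Delete from the nucleon subgraph every line whose removal disconnects it, and choose a remaining component ${\cal B}$ that contains lines. The nucleon enters ${\cal B}$ at a vertex $a$, runs through all of it, and leaves for good at a vertex $b$. Let $\ell$ be the total length of ${\cal B}$ and $d=|y_b-y_a|$. If $a\ne b$, every cut of ${\cal B}$ between $a$ and $b$ contains an odd number of lines and more than one. By Menger's theorem there are then three paths from $a$ to $b$ with no line in common. The unused lines have even degree at every vertex, so they form closed walks, which can be inserted into the three paths. Thus ${\cal B}$ is the union of three walks from $a$ to $b$, of lengths $d+\epsilon_i$ with $\epsilon_i\ge0$ and $\ell=3d+\sum\epsilon_i$. For $a=b$ the same holds with two empty walks.

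Let $y_i^*$ be the point of walk $i$ at arc length $\epsilon_i/2$ from its end. Closing the walk by the straight segment from $y_b$ to $y_a$ gives a curve that $y_a$ and $y_i^*$ divide into halves of length $d+\epsilon_i/2$. Every point $y$ of the walk therefore obeys $|y-y_a|+|y-y_i^*|\le d+\epsilon_i/2$, and lies within $d/2+\epsilon_i/4$ of $(y_a+y_i^*)/2$. Put
\begin{equation}
C=\frac{y_a+y_b}{2}+\sum_{i=1}^3\frac{y_i^*-y_b}{2}.
\end{equation}
Since $|y_i^*-y_b|\le\epsilon_i/2$, all of ${\cal B}$ lies within the distance
\begin{equation}
r=\frac d2+\frac14\sum_i\epsilon_i=\frac{\ell-d}{4}>0
\end{equation}
of $C$. Define $\xi_v=y_v-C$ on ${\cal B}$, $\xi_v=y_a-C$ at the nucleon vertices before ${\cal B}$, and $\xi_v=y_b-C$ at those after it. Each nucleon momentum has length $M$ and points along its line, so summation by parts gives
\begin{equation}
r\sum_v|f_v|\ \ge\ \sum_vf_v\cdot\xi_v=M\ell-p\cdot(y_b-y_a)\ \ge\ M(\ell-d)=4Mr .
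\label{virial}
\end{equation}
Together with Eq.~(\ref{upper}) this excludes $L_N\ge1$ for $\mu\le\mu_L$.

\smallskip\noindent
{\bf (iii) The case $L_N=0$.} The nucleon line is now a simple path, and its successive momenta $p,q_1,\ldots,q_s,p$ form a closed polygon with corners on the sphere of radius $M$. The perimeter is $\sum|f_v|\le2L\mu\le4M$. Let $q^*$ be the point halfway around the polygon from $p$, and $C=(p+q^*)/2$. As above, every corner $q$ satisfies $|q-C|\le M$, that is $q\cdot C\ge|C|^2/2$.

Suppose that $C\ne0$. Then there is an open set of directions $\eta$ with $p\cdot\eta>0$ and $q_i\cdot\eta>0$ for all $i$, and the nucleon line rises monotonically in the height $\eta\cdot y$. Add up momentum conservation at all vertices below a generic height. Because $\alpha_e<0$, a pion line crossing that height contributes $-|k\cdot\eta|$ to the upward flow. Hence
\begin{equation}
q_i\cdot\eta-p\cdot\eta=\sum_{\rm crossing}|k\cdot\eta|
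\label{flux}
\end{equation}
if the height cuts nucleon line $i$, while the sum vanishes if it cuts no nucleon line. Next, $\sum_eq_e\wedge(y_{v'}-y_v)=0$ term by term, the sum running over all lines. Summation by parts turns this into $p\wedge(y_{\rm out}-y_{\rm in})=0$, so $\sum\alpha_iq_i=\kappa p$ for some $\kappa$. Projecting on $\eta$ and using Eq.~(\ref{flux}) gives $\kappa\ge\sum\alpha_i$. The triangle inequality gives the reverse, with equality only if every $q_i=p$. So every $q_i=p$, and by Eq.~(\ref{flux}) every pion line has $k\cdot\eta=0$ for an open set of $\eta$. As $|k|=\mu>0$, there are no pion lines. The reduced graph is then a bare nucleon path, which contradicts irreducibility.

We conclude that $C=0$, or $q^*=-p$. The perimeter is then $4M$, so $\mu=\mu_L$, and the polygon is a diameter traversed twice. In particular $q_i=\pm p$.

\smallskip\noindent
{\bf (iv) Equality.} Both inequalities in Eq.~(\ref{upper}) are now equalities. The reduced graph has $L$ loops, so only trees of lowest-order vertices have been contracted, and it has no two-point vertices. Each pion component has two legs and no loop, and is therefore a single line. Only two vertices have $f_v\ne0$. Each of them carries $L$ legs of equal momentum, and no other vertex carries any. This is the stated sunset configuration.

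Finally, if $\alpha_e=0$ on all pion lines, then $f_v=0$ everywhere. Step (ii) gives $L_N=0$, and a bare nucleon path is again impossible. \hfill$\square$

\medskip
For $0<\arg m<\pi$ no pion line can be on shell. By the lemma, the limit $A\to-M^2-i0$ then exists locally uniformly in $m$, and it continues the graph holomorphically. The lower half plane follows by complex conjugation. We have shown:

\medskip\noindent
{\bf Result 1.} {\it For every $L$, the function $\ML(m)$ is holomorphic for $|\arg m|<\pi$. Its boundary values on the cut are smooth for $-2M/L<m<0$.}

\medskip\noindent
This contains the analyticity assumed in Ref.~\cite{LPV}, for the nucleon mass at all loop orders, and doubles the opening angle.

\section{The $L$-pion branch point}
\label{sec:branch}

Let $L=2n+1$ be odd, and let $\delta=2M+Lm$ be small. By the lemma, graphs with fewer than $L$ loops are smooth at $\delta=0$. The singular part of $\ML$ comes from the neighborhood of the sunset configurations alone.

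\subsection{The singular integral}

On either side of the $L+1$ on-shell lines stands a tree graph. Its internal nucleon lines carry momenta $(1-2j/L)p$ with $0<j<L$, and its internal pion lines carry the sum of at least three equal pion momenta. All of these are off shell. Summing over graphs, we obtain on each side the complete tree amplitude $T$ for a nucleon at rest to emit $L$ pions at rest and pass into a negative energy state. By crossing, this is the amplitude for $N\bar N\to L\pi$ at threshold.

In Minkowski notation, the numerator of the on-shell nucleon line is $M-\gamma\cdot p=M(1-\gamma^0)$. For spinors normalized to $u^\dagger u=1$, the full numerator at the singular point is therefore $-2M{\cal T}$, with
\begin{equation}
{\cal T}=\frac1{L!}\sum_{a_1\ldots a_L}T_{a_1\ldots a_L}^\dagger T_{a_1\ldots a_L}
\label{Tdef}
\end{equation}
and $a_i$ the pion isospins. The mass shift is minus the Euclidean loop integral, so its leading singularity is that of $2M{\cal T}S$, where
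\begin{equation}
S=\int\prod_{i=1}^L\frac{d^4k_i}{(2\pi)^4}\,\frac{1}{k_i^2-\mu^2+i0}\;\frac{1}{(p-\sum k_i)^2-M^2-i0}.
\end{equation}
The rescaling of Section~\ref{sec:cont} multiplies the scalar integral by $(-i)^{2L-2}=1$.

Take $p$ along the fourth axis, and put $\omega_i=(\mu^2-{\bf k}_i^2)^{1/2}$ and $E=(M^2-(\sum{\bf k}_i)^2)^{1/2}$. Near the singular point the denominators are $2\mu(k_{i4}-\omega_i+i0)$ and $2M(\sum k_{i4}-M-E-i0)$, up to smooth factors that tend to one. Use $1/(x+i0)=-2\pi i\delta(x)+1/(x-i0)$ for each pion. A term containing a factor $1/(x-i0)$ is not pinched and is smooth. Up to less singular terms, this leaves
\begin{equation}
S\simeq\frac{(-i)^L}{2M(2\mu)^L}\int\frac{d^{3L}k}{(2\pi)^{3L}}\,\frac{1}{\sum\omega_i-M-E-i0},
\label{S3}
\end{equation}
where
\begin{equation}
\sum\omega_i-M-E=-\delta-\tfrac12Q+O(k^4),\qquad
Q=\frac1\mu\sum{\bf k}_i^2-\frac1M\Bigl(\sum{\bf k}_i\Bigr)^2 .
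\end{equation}
At $\mu=\mu_L$ the form $Q$ is nondegenerate. It has $3L-3$ eigenvalues $1/\mu$ and three eigenvalues $-1/\mu$. Write the last factor in Eq.~(\ref{S3}) as $i\int_0^\infty dt\,\exp[it(\delta+Q/2+\ldots)]$. For large $t$, the method of stationary phase gives
\begin{equation}
\Bigl(\frac{2\pi\mu}{t}\Bigr)^{3L/2}e^{3\pi i(L-2)/4}\,e^{it\delta}\,\bigl[1+O(1/t)\bigr]
\end{equation}
for the momentum integral. The $t$ integral of $t^{-3L/2}e^{it\delta}$ has the singular part $\Gamma(1-\frac{3L}2)(-i\delta)^{3L/2-1}$, and each further power of $1/t$ costs a power of $\delta$. The phases combine to $(-i)^{L+1}=(-1)^{n+1}$, and $(-1)^{n+1}\Gamma(1-\frac{3L}2)=\pi/\Gamma(\frac{3L}2)$. Hence
\begin{equation}
2M\,S\simeq\frac{\pi\,\mu^{L/2}}{2^L(2\pi)^{3L/2}\,\Gamma(3L/2)}\;\delta^{3L/2-1}.
\label{Ssing}
\end{equation}

\subsection{The threshold amplitude}
\label{sec:tree}

Tree amplitudes at threshold are generated by spatially homogeneous classical solutions \cite{Brown}. For other applications, including fermions, see Ref.~\cite{Voloshin}. We need the solution that starts as $\pi^a=z^ae^{i\mu t}+\ldots$, with $\mu^2=m^2$. It keeps a fixed isospin direction $\hat z=z/|z|$, so that $U=\exp(i\theta\,\hat z\cdot\tau)$. The field equation is $\ddot\theta+\mu^2\sin\theta=0$, with the solution
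\begin{equation}
\theta=4\arctan w,\qquad w=\frac{|z|}{4F}\,e^{i\mu t}.
\label{pendulum}
\end{equation}
In this background $D_\mu=\partial_\mu$, and the Dirac equation at zero spatial momentum is
\begin{equation}
i\partial_t\Psi=\Bigl(M\gamma^0+\frac g2\,\dot\theta\,\gamma_5\,\hat z\cdot\tau\Bigr)\Psi .
\end{equation}
The two matrices anticommute and square to one. This is the two-level problem of Rosen and Zener \cite{RZ}, at imaginary pulse width. Let $\nu=M/\mu$, and denote the positive and negative energy components by $w^{-\nu}a(w)$ and $w^{-\nu}b(w)\,\hat z\cdot\tau$. Then
\begin{equation}
w\frac{da}{dw}=-\frac{2ig\,w}{1+w^2}\,b,\qquad
\Bigl(w\frac{d}{dw}-2\nu\Bigr)b=-\frac{2ig\,w}{1+w^2}\,a,
\label{twolevel}
\end{equation}
with $a(0)=1$ and $b(0)=0$. In the variable $x=w^2/(1+w^2)$ one finds $b=(i/g)\sqrt{x(1-x)}\,da/dx$ and
\begin{equation}
x(1-x)\frac{d^2a}{dx^2}+\Bigl(\frac12-\nu-x\Bigr)\frac{da}{dx}+g^2a=0,
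\qquad a={}_2F_1\Bigl(g,-g;\frac12-\nu;x\Bigr).
\end{equation}

Let $b_L$ be the coefficient of $w^L$ in $b$. Amputating the last nucleon propagator amounts to multiplying it by $-\mu(L-2\nu)$ and letting $2\nu\to L$. The pole of $b_L$ comes from the $x^{n+1}$ term of the hypergeometric series. In terms of Pochhammer symbols,
\begin{equation}
\Bigl(\frac12-\nu\Bigr)_{n+1}\to(-1)^nn!\,\frac{L-2\nu}{2},\qquad
(g)_{n+1}(-g)_{n+1}=-g^2\,n!^2\,P_n(g),
\end{equation}
where
\begin{equation}
P_n(g)=\prod_{j=1}^n\Bigl(1-\frac{g^2}{j^2}\Bigr),\qquad P_0=1 .
\end{equation}
It follows that $(L-2\nu)\,b_L\to-2i(-1)^ng\,P_n(g)$. For $L=3$ this is confirmed by iterating Eq.~(\ref{twolevel}), which at $2\nu=3$ gives $b=igw+\ldots$, $a=1+g^2w^2+\ldots$ and the residue $-2ig(g^2-1)$. Thus
\begin{equation}
T_{a_1\ldots a_L}=\frac{2i(-1)^n\mu\,g\,P_n(g)}{(4F)^L}\,
\frac{\partial^L}{\partial z^{a_1}\cdots\partial z^{a_L}}\,(z\cdot z)^n\,z\cdot\tau .
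\end{equation}
The isospin sum in Eq.~(\ref{Tdef}), including the factor $1/L!$, is
\begin{equation}
(\nabla_z^2)^n\,(\tau\cdot\nabla_z)\,\bigl[(z\cdot z)^n\,z\cdot\tau\bigr]=(2n+3)\,(\nabla_z^2)^n(z\cdot z)^n=(L+2)\,L!\,,
\end{equation}
and therefore
\begin{equation}
{\cal T}=\frac{4\mu^2g^2P_n(g)^2\,(L+2)\,L!}{(4F)^{2L}} .
\label{Tres}
\end{equation}

\subsection{The radius of convergence}

Multiplying Eqs.~(\ref{Ssing}) and (\ref{Tres}), and using $\delta=L\mu_L(1+m/\mu_L)$, we obtain our main result.

\medskip\noindent
{\bf Result 2.} {\it Let $L=2n+1$. On the upper side of the cut, near $m=-\mu_L=-2M/L$,}
\begin{equation}
\ML(m)=\text{smooth}+\Bigl(1+\frac m{\mu_L}\Bigr)^{3L/2-1}\Bigl[K_L+O\Bigl(1+\frac m{\mu_L}\Bigr)\Bigr],
\label{sing}
\end{equation}
\begin{equation}
K_L=\frac{4\pi\,(L+2)\,L!\;L^{3L/2-1}}{\Gamma(3L/2)}\Bigl(\frac{\pi}{32}\Bigr)^{L/2}
\frac{\mu_L^{2L+1}}{(4\pi F)^{2L}}\;g^2\prod_{j=1}^n\Bigl(1-\frac{g^2}{j^2}\Bigr)^2 .
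\label{KL}
\end{equation}
{\it Unless $g$ is an integer with $|g|\le n$, the chiral expansion of $\ML$ has radius}
\begin{equation}
R_L\le\frac{2M}{L}.
\label{bound}
\end{equation}

\noindent
To see the last statement, suppose that $R_L>\mu_L$. The series (\ref{series}) would then continue $\ML$ through the upper half plane to a function holomorphic at $-\mu_L$. This contradicts Eq.~(\ref{sing}), in which $K_L\ne0$ and the exponent is not an integer.

For $L=1$, Eq.~(\ref{KL}) reproduces Eq.~(\ref{K1}), including its sign. For $L=2$, Result~1 agrees with the two-loop differential equations \cite{sigma}, whose smallest nonzero singular point is $m^2=M^2$. At three loops we find
\begin{equation}
K_3=\frac{27\pi^2}{7}\sqrt{\frac32}\;g^2(1-g^2)^2\,\frac{(2M/3)^7}{(4\pi F)^6},
\end{equation}
which any complete three-loop calculation has to reproduce. Since $gP_n(g)\to\sin(\pi g)/\pi$, the dependence on $g$ brings no suppression at large $L$.

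Table~\ref{tab} shows the bound for $M=880$~MeV, the value used in Ref.~\cite{BHM}. The expansion of the three-loop term already fails below 600~MeV, and that of the five-loop term below 400~MeV. For odd $L\ge13$ it fails at the physical pion mass. This does not conflict with the good behavior of the first few orders. At large $L$ the coefficient $K_L$ falls like $c^L/L!$ for a constant $c$, so the divergent tails have small prefactors.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|ccccc|}
\hline
$L$ & 1 & 3 & 5 & 7 & 13\\
\hline
$2M/L$ [MeV] & 1760 & 587 & 352 & 251 & 135\\
$\Delta/L$ [MeV] & 293 & 98 & 59 & 42 & 23\\
\hline
\end{tabular}
\end{center}
\caption{Upper bounds on the radius of convergence of the chiral expansion at $L$ loops. The last row refers to the theory with an explicit $\Delta(1232)$ and a mass splitting $\Delta=293$~MeV (see the appendix).}
\label{tab}
\end{table}

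\section{Improvement terms and a convergent representation}
\label{sec:improve}

\subsection{Contact terms}

In the scheme of Ref.~\cite{BHM} the residual cutoff dependence is mapped onto local operators, and contact terms $\sim m^4$ and $m^6$ are added to reduce it. Such operators are among the higher vertices of Section~\ref{sec:reminder}. They do not affect $K_L$.

Not even an infinite series of contact terms in the mass can remove the divergence. Let $K_L\ne0$, and suppose that near the origin $\ML=G(m^2)+H(m)$, where $G$ is holomorphic and $H$ is a series of the form (\ref{series}) converging in a disc of radius $R>\mu_L$. By Result~1, $\ML-H$ is holomorphic in the cut disc. It is even in $m$, because it is even near the origin. Its values just above $-\mu_L$ therefore equal those just below $+\mu_L$, where it is regular. Then $\ML$ is regular at $-\mu_L$, which is false. The divergence thus resides in the terms that are nonanalytic in the quark mass.

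\subsection{Improvement terms that converge}

Result~1 allows a different construction, by conformal mapping \cite{CF}.

\medskip\noindent
{\bf Step 1:} Choose an order $N$, and keep the chiral series (\ref{series}) through $m^N$, with all its logarithms. Call this $\ML_{\le N}$. The choice $N=4$ corresponds to the accuracy of Ref.~\cite{BHM}.

\smallskip\noindent
{\bf Step 2:} Choose a reference mass $m_0>0$ and define
\begin{equation}
\zeta=\frac{\sqrt m-\sqrt{m_0}}{\sqrt m+\sqrt{m_0}} .
\end{equation}

\smallskip\noindent
{\bf Step 3:} Expand the remainder in $\zeta$,
\begin{equation}
\ML(m)=\ML_{\le N}(m)+m^{N+1}\sum_{j\ge0}\beta_j^{(L)}\,\zeta^j .
\label{conformal}
\end{equation}

\noindent
{\bf Result 3.} {\it For every $L$, the series (\ref{conformal}) converges to $\ML(m)$ for all $m>0$. Each of its truncations has the correct chiral expansion through order $m^N$. For any $\rho$ with $|\zeta|<\rho<1$, the error after $J$ terms is $O\bigl((|\zeta|/\rho)^J\bigr)$.}

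\medskip\noindent
Indeed, $\zeta$ maps the cut plane onto the unit disc, and $(\ML-\ML_{\le N})/m^{N+1}$ is holomorphic there by Result~1. Convergence and the error estimate follow from Cauchy's inequalities. The chiral expansion is preserved because $|\zeta|<1$ for $m>0$.

The rate of convergence is independent of $L$. With $m_0=332$~MeV, the whole range from the physical pion mass to 800~MeV has $|\zeta|\le0.22$. Analyticity for ${\rm Re}\,m>0$ alone would give $0.41$. The opening angle cannot be increased further, since the branch points $-2M/L$ accumulate at the origin.

The new terms are not vertices of the Lagrangian. They represent the omitted higher orders, analytic and nonanalytic alike. Their coefficients can be computed from the derivatives of the loop functions at $m_0$, or fitted. Result~3 controls the expansion in the pion mass at each loop order, but not the size of the omitted loop orders.

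\section{Summary and conclusions}
\label{sec:sum}

\begin{itemize}
\item[1)] At every loop order the nucleon mass is holomorphic in the pion mass plane cut along the negative axis. At $L$ loops the cut is free of singularities between $0$ and $-2M/L$.
\item[2)] For odd $L$ there is a branch point at $-2M/L$. Its strength, Eq.~(\ref{KL}), depends only on $g$, $F$ and $M$, and is nonzero for noninteger $g$.
\item[3)] For such $g$ the radius of the chiral expansion is at most $2M/L$ at odd $L$. No pion mass, however small, lies within the radius of convergence of all loop orders. Contact improvement terms do not change this.
\item[4)] The representation (\ref{conformal}) keeps the chiral constraints to any chosen order and converges for all pion masses at every loop order.
\item[5)] Some questions remain open. We have not computed the singularity for even $L$. We have not shown equality in Eq.~(\ref{bound}), since more distant sheets could carry closer singularities. Our statements concern renormalized loops order by order, and do not cover integrals at finite cutoff or the sum over all $L$.
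\end{itemize}

\appendix
\section{Inclusion of the $\Delta(1232)$}

We add a Rarita--Schwinger field of mass $M_\Delta=M+\Delta$, with $0<\Delta<2M$, a $\pi N\Delta$ coupling $h$ and the lowest-order $\pi\Delta\Delta$ couplings. Its propagator has a polynomial numerator, so Sections~\ref{sec:cont} and \ref{sec:landau} carry over. Equation~(\ref{F}) acquires the nonnegative term $(M_\Delta^2-M^2)X_\Delta$, with $X_N$ now summed over all baryon lines and $X_\Delta$ over the $\Delta$ lines. In the Landau equations, $\Delta$ lines have $\alpha_e\ge0$.

Steps (i) and (ii) of the lemma still hold, because all baryon momenta have length at least $M$. In particular, there is no solution without pion lines. Holomorphy in the cut plane and Result~3 therefore remain valid.

Now let $L\mu\le\Delta$. Step (ii) gives $L_N=0$, and step (iii) excludes solutions without an on-shell $\Delta$. If some $|q_i|=M_\Delta$, the momentum polygon has perimeter at least $2|q_i-p|\ge2\Delta$. By Eq.~(\ref{upper}) we must have $L\mu=\Delta$ and $q_i=(M_\Delta/M)p$. Step (iv) then leaves only the sunset configuration $N+L\pi\to\Delta$ with all particles at rest. The baryon lines inside the adjoining trees have energies strictly between $M$ and $M_\Delta$, so they are off shell.

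The reduction to Eq.~(\ref{S3}) proceeds as before, with $\delta=\Delta+Lm$ and
\begin{equation}
Q=\frac1\mu\sum{\bf k}_i^2-\frac1{M_\Delta}\Bigl(\sum{\bf k}_i\Bigr)^2 .
\end{equation}
This form is positive definite, its eigenvalues being $1/\mu$ and $M/(\mu M_\Delta)$. Off-shell parts of the $\Delta$ propagator cancel its denominator and give smooth terms. By angular momentum conservation the tree amplitude vanishes at ${\bf k}_i=0$. The numerator thus starts with a semidefinite quadratic form, the spin and isospin sum of the squared linear term of the amplitude. For odd $L$, stationary phase gives a singularity $(\Delta+Lm)^{3L/2}$. Its coefficient is proportional to the trace of this form with $Q^{-1}$, and so vanishes only if the linear term does.

The linear term is a polynomial in the couplings. To see that it is not identically zero, keep only the first order in $h$, set the other axial couplings to zero, and give all pions the same momentum $k$ and isospin direction. The background is Eq.~(\ref{pendulum}) with $w\propto e^{-ik\cdot x}$. The coefficient of $w^L$ in $\partial_\mu\theta$ is a nonzero multiple of $k_\mu$ for odd $L$, so the amplitude is a nonzero multiple of $h\,\bar u_\Delta^\mu k_\mu u$. Since $\bar u_\Delta^\mu(p+Lk)_\mu=0$, its linear term is proportional to ${\bf k}\,(1-L\mu/M_\Delta)={\bf k}\,M/M_\Delta\ne0$.

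For every odd $L$, and all couplings outside the zero set of a nonzero polynomial, we conclude that
\begin{equation}
R_L\le\frac{\Delta}{L}.
\end{equation}
For the physical mass splitting, this is below the physical pion mass already at three loops.

\end{document}
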